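\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lapl}{\triangle}
\newcommand{\Ds}{(-\lapl)^\s}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Large solutions and boundary traces]{Large solutions and boundary traces for elliptic equations with fractional nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the Keller--Osserman condition for the equation $\lapl u=\Phi(\Ds u)$. When it holds, large solutions are never unique, every non-negative solution has a measure as its boundary trace, and every finite non-negative measure occurs. For power nonlinearities we determine exactly when large solutions exist, classify all non-negative solutions in the critical and supercritical regimes, and answer the questions of Abatangelo and Cozzi on blow-up rate and uniqueness.
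\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^N$, $N\ge2$, be a bounded domain of class $C^2$ and let $\s\in(0,1)$. This paper concerns the non-negative solutions of
\begin{equation}\label{prob}
\left\lbrace\begin{aligned}
\LL u:=-\lapl u+\Phi\big(\Ds u\big)&=0&&\text{in }\Omega\\
u&=0&&\text{in }\R^N\setminus\overline\Omega.
\end{aligned}\right.
\end{equation}
The operator
\[
\Ds u(x)=c_{N,\s}\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2\s}}\,dy
\]
is the fractional Laplacian, with symbol $|\xi|^{2\s}$. The function $\Phi:\R\to\R$ is odd, strictly increasing, unbounded, and locally Lipschitz, the model being
\begin{equation}\label{power}
\Phi(t)=|t|^{p-1}t,\qquad p\ge1.
\end{equation}
A \textit{solution} is a function $u\in L^1(\R^N)\cap C^2(\Omega)$ satisfying \eqref{prob} pointwise. It is \textit{large} if it tends to $+\infty$ at $\partial\Omega$ from the inside. We write $\delta=\mathrm{dist}(\cdot,\R^N\setminus\Omega)$.

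Keller \cite{keller} and Osserman \cite{osserman} characterized by an integral test the monotone $f$ for which $\lapl u=f(u)$ has large solutions. For standard nonlinearities these solutions are unique \cite{bm}, as are those of the viscous Hamilton--Jacobi equations of Lasry and Lions \cite{ll}.

Equation \eqref{prob}--\eqref{power} was introduced by Abatangelo and Cozzi \cite{ac}. They showed that continuous values can be prescribed on $\partial\Omega$ when $p<1/\s$, and in general cannot when $p\ge1/\s$. Set
\[
p_*:=\frac{3-\s}{1+\s}\in\Big(1,\frac1\s\Big),\qquad\gamma:=\frac{2(1-\s p)}{p-1}.
\]
For $p_*<p<1/\s$, that is for $0<\gamma<1-\s$, they constructed a large solution bounded by $C\delta^{-\gamma}$. In \cite[Section 8]{ac} they asked for a matching lower bound and whether the large solution is unique.

We prove the lower bound and show that uniqueness fails. Although \eqref{prob} is of second order, it carries the singular boundary condition of the lower order operator $\Ds$, and an arbitrary measure on $\partial\Omega$ can be prescribed.

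\subsection{Main results}

\begin{theorem}[Keller--Osserman condition]\label{thm:KO}
The following are equivalent.
\begin{enumerate}[label=$\alph*)$,leftmargin=3em]
\item The function $\Phi$ satisfies
\begin{equation}\label{KO}
\int_1^\infty\Phi(t)^{-\frac{1+\s}{3-\s}}\,dt<\infty.
\end{equation}
\item For every positive $\xi\in C^0(\partial\Omega)$, problem \eqref{prob} has a solution with
\begin{equation}\label{sing}
\lim_{\Omega\ni x\to\theta}\delta(x)^{1-\s}u(x)=\xi(\theta)\qquad\text{for all }\theta\in\partial\Omega.
\end{equation}
\item The same holds for some positive $\xi\in C^0(\partial\Omega)$.
\end{enumerate}
If $\Phi$ is regularly varying at infinity, they are also equivalent to:
\begin{enumerate}[label=$d)$,leftmargin=3em]
\item Problem \eqref{prob} has a large solution.
\end{enumerate}
If $\Phi(t)/t$ is non-decreasing for large $t$, then the solution in $b)$ is unique.
\end{theorem}

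Regular variation means that $\Phi(\lambda t)/\Phi(t)\to\lambda^p$ as $t\to+\infty$, for all $\lambda>0$ and some index $p$. Thus, for powers, \textit{large solutions exist if and only if $p>p_*$}. This includes the whole range $p\ge1/\s$, where the classical Dirichlet problem breaks down. If $\Phi(t)\sim t^{p_*}(\log t)^a$, they exist if and only if $a>p_*$.

Condition \eqref{KO} arises as follows. When $u$ behaves like $\delta^{\s-1}$, the equation forces $\Ds u$ to behave like $\Phi^{-1}(\delta^{\s-3})$. This function has a finite fractional Green potential exactly when \eqref{KO} holds.

We say that a finite measure $\mu$ on $\partial\Omega$ is the \textit{trace} of $u$ if
\begin{equation}\label{trace}
\lim_{r\downarrow0}\frac{\s}{r^\s}\int_{\{0<\delta<r\}}u\psi\,dx=\int_{\partial\Omega}\psi\,d\mu\qquad\text{for all }\psi\in C^0(\overline\Omega).
\end{equation}
A function satisfying \eqref{sing} has trace $\xi\mathcal H^{N-1}$. Let $G$ and $M$ be the Green and Martin operators of $\Ds$ in $\Omega$, recalled in Section \ref{sec:est}. The next result is a nonlinear Riesz--Herglotz theorem. It requires no growth assumption on the solution.

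\begin{theorem}[Boundary traces]\label{thm:trace}
Assume \eqref{KO}. Every non-negative solution $u$ of \eqref{prob} has a trace $\mu$, and
\[
\delta^\s\Ds u\in L^1(\Omega),\qquad u=G\big[\Ds u\big]+M[\mu],\qquad\|u\|_{L^1(\Omega)}\le C\big(1+\mu(\partial\Omega)\big).
\]
Conversely, every finite non-negative measure on $\partial\Omega$ is the trace of a non-negative solution.
\end{theorem}

\begin{theorem}[Classification in the critical and supercritical regimes]\label{thm:super}
Let $\Phi$ be as in \eqref{power}, with $p\ge1/\s$. Then the trace is a bijection from the non-negative solutions of \eqref{prob} onto the finite non-negative measures on $\partial\Omega$.
\end{theorem}

\begin{theorem}[Large solutions in the subcritical regime]\label{thm:sub}
Let $\Phi$ be as in \eqref{power}, with $p_*<p<1/\s$.
\begin{enumerate}[label=$\roman*)$,leftmargin=3em]
\item Every finite non-negative measure on $\partial\Omega$ is the trace of a large solution.
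\item Exactly one large solution $U$ has zero trace. It is the smallest large solution, it is the one constructed in \cite{ac}, and
\[
\lim_{\Omega\ni x\to\partial\Omega}\delta(x)^\gamma U(x)=A_*:=\Big(\frac{\gamma(\gamma+1)}{\Lambda^p}\Big)^{\frac1{p-1}},\qquad
\Lambda:=\frac{\Gamma(1-\gamma)\,\Gamma(2\s+\gamma)}{\Gamma(1-\s-\gamma)\,\Gamma(\s+\gamma)}.
\]
\item Two non-negative solutions with the same trace $\mu$ differ by at most $C\delta^{-\gamma}$. They coincide if $\mu\ge c\,\mathcal H^{N-1}$ on $\partial\Omega$ for some $c>0$.
\end{enumerate}
\end{theorem}

In this last regime we do not know whether the large solution is unique for the remaining traces; see Section \ref{sec:comments}.

Families of solutions blowing up like $\delta^{\s-1}$ are known when the fractional operator is the leading one: see Abatangelo \cite{a1} and Chen, Felmer, and Quaas \cite{cfq} for semilinear equations, and D\'avila, Quaas, and Topp \cite{dqt} for Hamilton--Jacobi equations. In that setting, averaged traces like \eqref{trace} are used in \cite{nv,agv}, and a sufficient condition of Keller--Osserman type is given in \cite{a2}. There, the rate $\delta^{\s-1}$ requires the nonlinearity to grow slowly enough, whereas here it must grow fast enough. For a linear mixed local--nonlocal operator with an absorption term $f(u)$, Macancela-Bojorque and Pichucho \cite{mp} recently obtained large solutions whose rate is dictated by the local part.

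Our main tool is an interior estimate which is linear in $u$ and independent of $\Phi$ (Proposition \ref{prop:int}). It comes from reading \eqref{prob} as the absorption equation $(-\lapl)^{1-\s}w+\Phi(w)=0$ for $w=\Ds u$. Sections \ref{sec:bar} and \ref{sec:CP} contain barriers and comparison arguments. The theorems are proved in Sections \ref{sec:KO}--\ref{sec:power}.

\subsection{Notation}

Functions on $\Omega$, including powers of $\delta$, are extended by zero. We set
\[
\|u\|_*:=\int_{\R^N}\frac{|u(y)|\,dy}{(1+|y|)^{N+2\s}},\qquad
Tu(x):=\delta(x)^{2\s}\int_{\R^N}\frac{|u(y)|\,dy}{(\delta(x)+|x-y|)^{N+2\s}},
\]
and let $L^1_\s$ be the space normed by $\|\cdot\|_*$. A function is \textit{regular} in an open set $D$ if it lies in $L^1_\s\cap C^{2,\alpha}_{\rm loc}(D)$ for some $\alpha>0$. Solutions are regular in $\Omega$, by Schauder theory. We use the strips
\[
S_0:=\{\delta>1/2\},\qquad S_k:=\{2^{-k-1}<\delta\le2^{-k}\}\quad(k\ge1),\qquad\Gamma_k:=\bigcup_{j\ge k}S_j.
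\]
We write $\Psi:=\Phi^{-1}$ and $q:=1/p_*<1$. We fix a radially non-increasing mollifier $\varphi\in C_c^\infty(B_1)$ and put $\varphi_r:=r^{-N}\varphi(\cdot/r)$. The letters $c,C$ denote positive constants depending on $N,\s,\Omega,\Phi$, and on the parameters fixed in each statement.

\section{Interior estimates and potentials}\label{sec:est}

\subsection{Estimates independent of the nonlinearity}

Here $s:=1-\s$, $W:=\Ds z$, and constants depend only on $N$ and $\s$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{3/4}$.

\begin{lemma}\label{lem:R}
There is a linear operator $R$ with $\|Rz\|_{C^1(B_{1/2})}\le C\|z\|_*$ such that, for $z$ regular in $B_1$,
\begin{equation}\label{ident}
(-\lapl)^s(\chi W)+\lapl z=Rz\qquad\text{in }B_{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in B_{1/2}$ let $k_x(y):=c_{N,s}(1-\chi(y))|x-y|^{-N-2s}$. The $y$-derivatives of order $j$ of $k_x$ and $\nabla_xk_x$ are $O((1+|y|)^{-N-2s-j})$. Hence $\Ds k_x$ and $\Ds\nabla_xk_x$ are $O((1+|y|)^{-N-2\s})$, and $Rz(x):=\int z\,\Ds k_x$ obeys the stated bound. If $z\in C_c^\infty(\R^N)$, then
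\[
-\lapl z(x)=(-\lapl)^sW(x)=(-\lapl)^s(\chi W)(x)-\int k_xW,
\]
which is \eqref{ident}. The general case follows by truncation and mollification, as the approximations of $\chi W$ converge in $C^{2s+\alpha'}$ for some $\alpha'>0$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $z$ be regular in $B_1$, with $m:=\sup_{B_1}|W|<\infty$. Given $x_0\in B_{1/4}$ and $0<\rho\le1/4$, there is $x_1\in B_\rho(x_0)$ such that $W(x_1)\ge W(x_0)$ and, for all $r\in(0,\rho]$,
\[
\lapl z(x_1)+c\,r^{-2s}(W-W*\varphi_r)_+(x_1)\le Rz(x_1)+Cm\rho^{-2s}.
\]
\end{lemma}

\begin{proof}
If $m=0$, take $x_1=x_0$. Otherwise, $f:=\chi W+3m\,\varphi((\cdot-x_0)/\rho)/\varphi(0)$ is at least $2m$ at $x_0$ and at most $m$ outside $B_\rho(x_0)$. It therefore has a global maximum at some $x_1\in B_\rho(x_0)$, and $W(x_1)\ge W(x_0)$. Since $|y|^{-N-2s}\ge c\,r^{-2s}\varphi_r(y)$,
\[
(-\lapl)^sf(x_1)\ge c\,r^{-2s}(f-f*\varphi_r)(x_1)\ge c\,r^{-2s}\big((W-W*\varphi_r)_+(x_1)-Cmr^2\rho^{-2}\big).
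\]
By \eqref{ident}, the left-hand side is at most $Rz(x_1)-\lapl z(x_1)+Cm\rho^{-2s}$.
\end{proof}

\begin{proposition}\label{prop:int}
Let $F:[0,\infty)\to[0,\infty)$ be non-decreasing with $F(0)=0$. Let $z$ be as in Lemma \ref{lem:max} and satisfy
\begin{equation}\label{sign}
\mathrm{sgn}(W)\,\lapl z\ge F(|W|)
\end{equation}
in $B_1$. Then $|W(0)|+F(|W(0)|)\le C\|z\|_*$. By scaling, if $z$ is regular and satisfies \eqref{sign} in $\Omega$, then
\begin{equation}\label{key}
\delta^{2\s}|W|+\delta^2F(|W|)\le C\,Tz\qquad\text{in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Up to changing the sign of $z$, we may assume $W(0)>0$. Use Lemma \ref{lem:max} with $x_0=0$ and $\rho=1/4$. As $\lapl z(x_1)\ge F(W(0))\ge0$, we obtain
\begin{align}
F(|W(0)|)&\le C(m+\|z\|_*),\label{e1}\\
|W(0)|&\le\sup_{B_{1/4}}|W*\varphi_r|+Cr^{2s}(m+\|z\|_*)\qquad\text{for }0<r\le1/4.\label{e2}
\end{align}
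Since $W*\varphi_r=z*\Ds\varphi_r$, it follows that $|W(0)|\le\eps m+C_\eps\|z\|_*$ for every $\eps>0$. Apply this to $z(x+t\,\cdot)$, with $x\in B_1$ and $t=(1-|x|)/2$. The norm of this function is at most $Ct^{-N}\|z\|_*$. Thus $S:=\sup_{B_1}(1-|x|)^{N+2\s}|W(x)|$ satisfies
\[
S\le2^{N+2\s}\eps S+C_\eps\|z\|_*,
\]
and so $\sup_{B_{1/2}}|W|\le C\|z\|_*$. Finally, apply \eqref{e1} to $z(\cdot/2)$.
\end{proof}

Solutions of \eqref{prob} satisfy \eqref{sign} with $F=\Phi$. In the case \eqref{power}, differences of solutions satisfy it with $F(t)=2^{1-p}t^p$.

\begin{corollary}\label{cor:comp}
Let $(u_n)$ be bounded in $L^1_\s$ and let $\Phi_n$ be odd and non-decreasing. Suppose that, in each open set compactly contained in the open set $D$, the function $u_n$ is regular and solves $\lapl u_n=\Phi_n(\Ds u_n)$ for large $n$. Then $(\lapl u_n)$ is locally bounded, and a subsequence of $(u_n)$ converges to some $u$ in $C^{1,\alpha}_{\rm loc}(D)$ for all $\alpha<1$. Along this subsequence:
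\begin{enumerate}[label=$\roman*)$,leftmargin=3em]
\item If $u_n\to u$ in $L^1_\s$, then $\Ds u_n\to\Ds u$ locally uniformly in $D$. If moreover $\Phi_n\to\Phi$ locally uniformly, then $u$ is regular and $\LL u=0$ in $D$.
\item If $\Ds u_n\to0$ locally uniformly in $D$, then $\lapl u_n\to\lapl u$ locally uniformly in $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
All but $ii)$ follows from Proposition \ref{prop:int} and interior regularity for the Poisson equation. For $ii)$, we may assume $\overline{B_1}\subseteq D$. Lemma \ref{lem:max}, applied to $\pm u_n$, and the monotonicity of $\Phi_n$ give
\[
\sup_{B_{1/4}}|\lapl u_n-Ru_n|\le C\rho\|u_n\|_*+C\rho^{-2s}\sup_{B_1}|\Ds u_n|\qquad\text{for all }\rho\le1/4.
\]
Hence $\lapl u_n-Ru_n\to0$ uniformly in $B_{1/4}$. As $(Ru_n)$ is bounded in $C^1$, the sequence $(\lapl u_n)$ is precompact for uniform convergence there. Its distributional limit is $\lapl u$.
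\end{proof}

\subsection{Green and Martin kernels}

We have $|S_k\cap B_r(x)|\le C2^{-k}r^{N-1}$ for all $x$ and $r$. Therefore $\int_{S_k}(t+|x-y|)^{-a}dy\le C2^{-k}t^{N-1-a}$ for $t>0$ and $a>N-1$. Also, $\delta(x)+|x-y|$ is comparable to the symmetric quantity $\delta(x)+\delta(y)+|x-y|$. It follows that, for $f$ vanishing outside $\Omega$,
\begin{equation}\label{Test}
\int_{S_k}Tf\le C\int_\Omega\frac{|f|}{(1+2^k\delta)^{1+2\s}},\qquad T[\delta^\beta]\le C\delta^\beta\quad\text{if }-1<\beta<2\s.
\end{equation}

We need the following known facts.

\begin{proposition}[\cite{kul,cs,bog,bkk}]\label{prop:lin}
In $\Omega$, and in a half-space, the Green function $G(x,y)$ of $\Ds$ is comparable to
\[
|x-y|^{2\s-N}\min\big\{1,\delta(x)\delta(y)|x-y|^{-2}\big\}^\s.
\]
The Martin kernel $M(x,\theta):=\Gamma(\s)\Gamma(1+\s)\lim_{y\to\theta}G(x,y)\delta(y)^{-\s}$ is continuous in $\Omega\times\partial\Omega$. The non-negative functions which are $\s$-harmonic in $\Omega$ and vanish outside are exactly the integrals $M[\mu]:=\int M(\cdot,\theta)\,d\mu(\theta)$ of finite non-negative measures. In a half-space, they are the functions $\delta^{\s-1}h$ with $h$ non-negative and harmonic.
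\end{proposition}

Treating the ball $B_{\delta(y)/2}(y)$ separately, we deduce
\begin{equation}\label{Gest}
\int_{S_k}G(x,y)\,dx\le C\,\frac{2^{-(1+\s)k}\delta(y)^\s}{2^{-k}+\delta(y)},\qquad G[\delta^{\beta-2\s}]\le C\delta^\beta\quad\text{if }\s-1<\beta<\s.
\end{equation}
Moreover, $M(x,\theta)\le C\delta(x)^\s|x-\theta|^{-N}$. The function $G$ lies between the explicit Green functions of an interior ball and of the complement of an exterior ball, both tangent at $\theta$. This shows that
\[
\delta(x)^{1-\s}M(x,\theta)=(1+o(1))\,\frac{\Gamma(N/2)}{\pi^{N/2}}\,\frac{\delta(x)}{|x-\theta|^N}\qquad\text{as }\frac{|x-\theta|^2}{\delta(x)}\to0.
\]
The last kernel is the Poisson kernel of the half-space, so $\delta^{1-\s}M$ is an approximate identity in each variable. In particular, $M[\mu]$ has trace $\mu$, and $M[\xi]:=M[\xi\mathcal H^{N-1}]$ satisfies \eqref{sing} when $\xi$ is continuous (see also \cite{a1,cgv}).

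\begin{lemma}\label{lem:riesz}
Let $u\ge0$ be regular in $\Omega$ and vanish outside, and let $w=\Ds u$. If $\delta^\s w_-\in L^1(\Omega)$, then $\delta^\s w\in L^1(\Omega)$, the function $u$ has a trace $\mu$, and $u=G[w]+M[\mu]$.
\end{lemma}

\begin{proof}
By the maximum principle, $G[\eta w_+]\le u+G[w_-]$ for all $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. Hence $G[w_+]\le u+G[w_-]$, which gives $\delta^\s w_+\in L^1(\Omega)$. The function $u-G[w]$ is then non-negative and $\s$-harmonic, so it equals some $M[\mu]$. By \eqref{Gest},
\[
2^{\s k}\int_{\Gamma_k}G[|w|]\le C\int_\Omega|w|\,\delta^\s\min\{1,2^{-k}/\delta\}\longrightarrow0,
\]
so $G[w]$ has zero trace.
\end{proof}

\subsection{Rescaling at the boundary}\label{ssec:blow}

Given $\Omega\ni x_n\to\theta\in\partial\Omega$, we always write $r_n:=\delta(x_n)/2$. The functions $\delta(x_n+r_n\cdot)/r_n$ converge locally uniformly to $d(y):=(2+y\cdot\nu)_+$, where $\nu$ is the inner normal at $\theta$. We put $\HH:=\{d>0\}$.

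Suppose that $|u|\le C\delta^{-a}$ with $0<a<1$, and let $u_n:=r_n^au(x_n+r_n\cdot)$. By \eqref{Test}, $\||u_n|^{b}\|_*$ is bounded for $1<b<1/a$. Thus, if $u_n$ converges pointwise in $\HH$, it also converges in $L^1_\s$.

We will use the classical formulas (see \cite{cfq,fr})
\begin{equation}\label{half}
\Ds d^{\s-1}=0,\qquad\Ds d^{-\gamma}=\Lambda\,d^{-\gamma-2\s}\qquad\text{in }\HH,
\end{equation}
where $0<\gamma<1-\s$ and $\Lambda>0$ is as in Theorem \ref{thm:sub}. They also hold on a half-line.

\section{Barriers}\label{sec:bar}

If $v$ vanishes outside $\Omega$ and $|v|+\delta^2|D^2v|\le1$ in $\Omega$, then $|\Ds v|\le C\delta^{-2\s}$ in $\Omega$. Also, $\Ds\chi_\Omega\ge c\,\delta^{-2\s}$ in $\Omega$, by \cite[Lemma 3.2]{ac}. So, for $B$ large, the bounded function $\omega:=(B-|x|^2)\chi_\Omega$ satisfies
\begin{equation}\label{omega}
\omega\ge0,\qquad-\lapl\omega\ge1,\qquad\Ds\omega\ge\delta^{-2\s}\qquad\text{in }\Omega.
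\end{equation}

Our main barriers are sums of bounded blocks, one for each dyadic scale. Fix a small $\delta_0\in(0,1/2)$ such that the signed distance $d_\Omega$, positive in $\Omega$, is $C^2$ in $\{|d_\Omega|\le4\delta_0\}$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta_0]$ and to $0$ on $[2\delta_0,\infty)$. For $j,k\ge0$, define
\[
V_j:=\zeta(\delta)(\delta+2^{-j})^{\s-1}\chi_\Omega,\qquad\kappa_{jk}:=\min\big\{2^{\s(k-j)},2^{(1-\s)(j-k)}\big\}.
\]

\begin{lemma}\label{lem:V}
For all $j,k\ge0$ we have, in $S_k$,
\begin{gather*}
c\,(\delta+2^{-j})^{\s-3}-C\le\lapl V_j\le C\delta^{\s-3},\\
c\,2^{(1+\s)k}\kappa_{jk}-C\delta^{-2\s}\le\Ds V_j\le C2^{(1+\s)k}\kappa_{jk}+C\delta^{-2\s}.
\end{gather*}
\end{lemma}

\begin{proof}
All terms are uniformly bounded where $\delta\ge\delta_0/2$. So let $t:=\delta(x)<\delta_0/2$ and $r:=2^{-j}$. The first line follows from
\[
\lapl V_j(x)=(1-\s)(2-\s)(t+r)^{\s-3}+O\big((t+r)^{\s-2}\big).
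\]

Write $V_j=f(d_\Omega)$, with $f(\tau)=\zeta(\tau)(\tau+r)^{\s-1}\chi_{\{\tau>0\}}$. As $(\tau+r)_+^{\s-1}$ is $\s$-harmonic in $(-r,\infty)$, in one dimension we have
\[
\Ds f(t)=c_{1,\s}\int_{-r}^0\frac{(\tau+r)^{\s-1}}{(t-\tau)^{1+2\s}}\,d\tau+O(1).
\]
The integral is comparable to $r^\s t^{-2\s}(t+r)^{-1}$, hence to $2^{(1+\s)k}\kappa_{jk}$. It remains to show that
\begin{equation}\label{curv}
|\Ds V_j(x)-\Ds f(t)|\le Ct^{-2\s}.
\end{equation}

Push the measure $c_{N,\s}(|x-y|^2+\eps^2)^{-(N+2\s)/2}dy$ forward by $d_\Omega$, subtract $c_{1,\s}((t-\tau)^2+\eps^2)^{-(1+2\s)/2}d\tau$, and call the result $e_\eps$. Then $e_\eps(\R)=0$, $|e_\eps|(\{|\tau|>2\delta_0\})\le C$, and
\[
\Ds V_j(x)-\Ds f(t)=\lim_{\eps\downarrow0}\int_\R\big(f(t)-f(\tau)\big)\,de_\eps(\tau).
\]
Let $|\tau|\le2\delta_0$ and $h:=t-\tau$. Choose coordinates in which $x=(0,h)$ and the surface $\{d_\Omega=\tau\}$ is tangent to $\{y_N=0\}$ at the origin. In a neighbourhood of fixed size, this surface is a graph with area element $1+O(|y'|^2)$, on which
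\[
|x-y|^2+\eps^2=(|y'|^2+h^2+\eps^2)\big(1+O(|h|+|y'|^2)\big).
\]
For a hyperplane, the two densities defining $e_\eps$ would cancel exactly. By the coarea formula, the density of $e_\eps$ at $\tau$ is therefore bounded in absolute value by
\[
C+C\int_{\R^{N-1}}(|h|+|y'|)^{1-N-2\s}\,dy'\le C|t-\tau|^{-2\s}.
\]
Now use $0\le f\le\tau^{\s-1}$ and $|f'|\le C\tau^{\s-2}$ for $\tau>0$. If $\s<1/2$, we drop $f(t)$, because $e_\eps(\R)=0$, and get the bound $C\int_0^\infty\tau^{\s-1}|t-\tau|^{-2\s}d\tau\le Ct^{-\s}$. If $\s\ge1/2$, the region $|\tau-t|<t/2$ contributes at most $Ct^{-\s}$, and the rest at most $Ct^{-\s}|\log t|+Ct^{-2\s}$. This proves \eqref{curv}.
\end{proof}

The jump of $V_j$ across $\partial\Omega$ will be compensated by a convex boundary layer. Similar corrections appear in \cite[Section 6]{ac} and \cite{mp}.

\begin{lemma}\label{lem:E}
Let $\alpha\in(0,1)$, $g(t):=(1-t^\alpha)_+^3$, and $E_n:=2^{(1-\s)n}g(2^n\delta)\chi_\Omega$. For $n$ large, $\lapl E_n\ge0$ in $\Omega$ and
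\begin{align*}
\lapl E_n&\ge c\,2^{(3-\s)n}2^{(2-\alpha)(k-n)}&&\text{in }S_k,\text{ for }k>n,\\
\Ds E_n&\le C2^{(1+\s)k}\kappa_{nk}&&\text{in }S_k,\text{ for }k\ge0.
\end{align*}
\end{lemma}

\begin{proof}
We have $|g'|\le Cg''$ in $(0,\infty)$ and $g''\ge c\,t^{\alpha-2}$ in $(0,1/2]$. Thus $\lapl E_n\ge\frac12 2^{(3-\s)n}g''(2^n\delta)$ for $n$ large, which gives the claims on $\lapl E_n$. If $k<n$, then $E_n\ge0$ vanishes in $S_k$, so $\Ds E_n\le0$ there. If $k\ge n$, use $|E_n|+\delta^2|D^2E_n|\le C2^{(1-\s)n}$.
\end{proof}

\section{Comparison principles}\label{sec:CP}

The following statement is \cite[Proposition 1.2]{ac}, applied to $\underline u-\overline u$ and $0$. It holds for every continuous non-decreasing $\Phi$.

\begin{proposition}\label{prop:CP}
Let $D$ be bounded and open, and let $\underline u,\overline u\in L^1_\s\cap C^2(D)$. Suppose that $\LL\underline u\le\LL\overline u$ in $D$, that $\underline u\le\overline u$ a.e.\ outside $D$, and that $\limsup_{D\ni x\to\partial D}(\underline u-\overline u)(x)\le0$. Then $\underline u\le\overline u$ in $D$.
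\end{proposition}

In particular, large solutions are non-negative. Thanks to Corollary \ref{cor:comp}, the method of sub- and supersolutions needs no growth restriction on $\Phi$.

\begin{lemma}\label{lem:perron}
Let $\underline u\le\overline u$ belong to $L^1(\Omega)\cap C^2(\Omega)$, with $\LL\underline u\le0\le\LL\overline u$ in $\Omega$. Then \eqref{prob} has a solution between $\underline u$ and $\overline u$.
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by smooth domains $\Omega_n\Subset\Omega$. Let $t_n\ge n$ bound $|\Ds\underline u|$ and $|\Ds\overline u|$ in $\Omega_n$, and set $\Phi_n(t):=\Phi(\max\{-t_n,\min\{t,t_n\}\})$. Fix $\alpha\in(0,1)$ with $1+\alpha>2\s$. Given $v\in C^{1,\alpha}(\overline{\Omega_n})$, extend it by $\underline u$ and solve
\[
\lapl\tilde v=\Phi_n(\Ds v)\quad\text{in }\Omega_n,\qquad\tilde v=\underline u\quad\text{on }\partial\Omega_n.
\]
As $\Phi_n$ is bounded, dominated convergence and the Calder\'on--Zygmund estimates show that $v\mapsto\tilde v$ is continuous with precompact image. Schauder's theorem gives a fixed point $u_n$, which is regular in $\Omega_n$. By Proposition \ref{prop:CP} for $\Phi_n$, we have $\underline u\le u_n\le\overline u$. We conclude by dominated convergence and Corollary \ref{cor:comp}.$i$.
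\end{proof}

The next lemma adapts the classical scaling argument of \cite{bm}.

\begin{lemma}\label{lem:scal}
Let $\Phi(t)/t$ be non-decreasing for large $t$. If $u_1,u_2$ are large solutions with $u_1/u_2\to1$ and $\Ds u_2\to+\infty$ at $\partial\Omega$, then $u_1\le u_2$.
\end{lemma}

\begin{proof}
Let $w_2=\Ds u_2$ and $\lambda>1$. Then $\LL(\lambda u_2)=\Phi(\lambda w_2)-\lambda\Phi(w_2)$ is non-negative outside a fixed compact subset of $\Omega$. On that subset it is at least $-\eps_\lambda$, where $0\le\eps_\lambda\to0$ as $\lambda\downarrow1$. By \eqref{omega} and Proposition \ref{prop:CP}, $u_1\le\lambda u_2+\eps_\lambda\omega$. Let $\lambda\downarrow1$.
\end{proof}

The following lower bound will give both non-existence and the minimal blow-up rate.

\begin{proposition}\label{prop:lower}
Let $F:[0,\infty)\to[0,\infty)$ be non-decreasing and such that
\[
\Phi(t)\le F(t)+C_0,\qquad F(\lambda t)\le C_0\lambda^{\bar p}F(t)\qquad\text{for }t\ge0,\ \lambda\ge1,
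\]
with $1\le\bar p<1/\s$. There is $K\ge1$ with the following property. Given $n\ge K$ and $a_0,\dots,a_n>0$, set $A_k:=\sum_{j=k}^na_j$ and $\tilde a_k:=\sum_{j=0}^n\kappa_{jk}a_j$. If
\begin{equation}\label{disc}
F\big(K2^{(1+\s)k}\tilde a_k\big)\le K^{-1}2^{(3-\s)k}A_k\qquad\text{for }0\le k\le n,
\end{equation}
then every large solution satisfies
\[
u\ge K^{-1}2^{(1-\s)k}A_k-K(1+A_0)\qquad\text{in }S_k,\text{ for }0\le k\le n.
\]
\end{proposition}

\begin{proof}
Take $\alpha:=1-\s\bar p$ in Lemma \ref{lem:E} and consider the bounded function
\[
v:=\sum_{j=0}^na_jV_j+a_nE_n-B(1+A_0)\omega.
\]
For $B$ large, independently of $n$ and of the $a_j$, Lemmas \ref{lem:V} and \ref{lem:E} give in $S_k$
\[
\Ds v\le C2^{(1+\s)k}\tilde a_k,\qquad
\lapl v\ge C_0+\begin{cases}c\,2^{(3-\s)k}A_k&\text{if }k\le n,\\ c\,2^{(2-\alpha)(k-n)}2^{(3-\s)n}A_n&\text{if }k>n.\end{cases}
\]
If $K$ is large, \eqref{disc} yields $\LL v\le0$ in $S_k$ for $k\le n$. For $k>n$ we have $2^{(1+\s)k}\tilde a_k=2^{2\s(k-n)}2^{(1+\s)n}\tilde a_n$. Since $2\s\bar p\le2-\alpha$, the growth of $F$ and \eqref{disc} at index $n$ give $\LL v\le0$ in these strips too. Hence $u\ge v$, by Proposition \ref{prop:CP}. Finally, $V_j\ge c\,2^{(1-\s)k}-C$ in $S_k$ when $j\ge k$.
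\end{proof}

\section{The Keller--Osserman condition. Proof of Theorem \ref{thm:KO}}\label{sec:KO}

By Tonelli's theorem, \eqref{KO} is equivalent to $\int_1^\infty\Psi(y)y^{-1-q}dy<\infty$. As $\Psi$ is monotone, it is also equivalent to
\begin{equation}\label{KOd}
\sum_{k\ge0}2^{-(1+\s)k}\Psi\big(L2^{(3-\s)k}\big)<\infty\qquad\text{for one, or for every, }L>0.
\end{equation}
Clearly $b)$ implies $c)$ and $d)$.

\subsection{Existence}

Assume $a)$ and let $H:=M[\xi]$. We rescale as in Subsection \ref{ssec:blow}, with $a=1-\s$. Interior estimates for $\s$-harmonic functions show that the rescalings converge to $\xi(\theta)d^{\s-1}$ in $C^2_{\rm loc}(\HH)$. Hence $\delta^{3-\s}\lapl H\to(1-\s)(2-\s)\xi>0$ at $\partial\Omega$. In particular $\lapl H$ is bounded below, and $\underline u:=H-B\omega$ is a subsolution for $B$ large.

We look for a supersolution of the form
\[
\overline u:=H+\sum_{j\ge j_0}a_jV_j+B\omega,\qquad a_j\ge0,\qquad\sum_{j\ge j_0}a_j\le1,
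\]
and put $a_j=0$ for $j<j_0$. By Lemma \ref{lem:V} there is $L$, independent of $B$ and of the $a_j$, such that
\[
\lapl\overline u\le L2^{(3-\s)k},\qquad\Ds\overline u\ge L^{-1}2^{(1+\s)k}a_k+(B-L)\delta^{-2\s}\qquad\text{in }S_k.
\]
Choose $a_j:=L2^{-(1+\s)j}\Psi(L2^{(3-\s)j})$ for $j\ge j_0$. By \eqref{KOd}, their sum is at most $1$ when $j_0$ is large. If $B\ge L$, then $\LL\overline u\ge0$ in $\Gamma_{j_0}$. Enlarging $B$, we get the same in the finitely many other strips.

By dominated convergence, $\delta^{1-\s}\sum a_jV_j\to0$ at $\partial\Omega$. So both $\underline u$ and $\overline u$ satisfy \eqref{sing}, and Lemma \ref{lem:perron} gives $b)$.

\subsection{Necessity and uniqueness}

Let $u$ be a solution satisfying \eqref{sing} with $\xi>0$, and let $x_n\to\theta\in\partial\Omega$. The functions $u_n:=r_n^{1-\s}u(x_n+r_n\cdot)$ solve the equation with $\Phi_n(t)=r_n^{3-\s}\Phi(r_n^{-1-\s}t)$, and they converge to $\xi(\theta)d^{\s-1}$ in $L^1_\s$. By Corollary \ref{cor:comp}.$i$ and \eqref{half}, $\Ds u_n\to0$ locally uniformly in $\HH$. By Corollary \ref{cor:comp}.$ii$, the Laplacians converge too. Therefore $\delta^{3-\s}\lapl u\to(1-\s)(2-\s)\xi$, and
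\[
\Ds u\ge\Psi(c\,\delta^{\s-3})\qquad\text{near }\partial\Omega.
\]
In particular $\Ds u$ is bounded below in $\Omega$. Lemma \ref{lem:riesz} gives $\delta^\s\Ds u\in L^1(\Omega)$, whence \eqref{KOd}. Thus $c)$ implies $a)$. The same lower bound and Lemma \ref{lem:scal} prove the uniqueness statement.

\subsection{Non-existence}

Let $\Phi$ be regularly varying and suppose that \eqref{KO} fails. Its index is then at most $p_*$. If the index is smaller than $p_*$, put $F(t):=t^{p_*}$. Otherwise put $F(t):=\Phi(1)t^{p_*}$ on $[0,1]$ and $F:=\Phi$ on $[1,\infty)$. In both cases $\Phi\le F+C_0$ and $F$ violates \eqref{KO}. Potter's bounds \cite[Theorem 1.5.6]{bgt} give, for every $\eps>0$,
\begin{equation}\label{potter}
C_\eps^{-1}\lambda^{p_*-\eps}\le F(\lambda t)/F(t)\le C_\eps\lambda^{p_*+\eps}\qquad\text{for }t>0,\ \lambda\ge1.
\end{equation}
Since $p_*<1/\s$, Proposition \ref{prop:lower} applies. The numbers $h_k:=2^{-(1+\s)k}F^{-1}(2^{(3-\s)k})$ satisfy
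\[
\sum_kh_k=\infty,\qquad h_j\le C_\eps2^{\eps|j-k|}h_k\quad\text{for every }\eps>0.
\]

Fix $p_1\in(1,p_*)$ and $m:=1/(p_1-1)$, so that $mp_1=m+1$. For $\eta>0$ and $0\le k\le n$, define
\[
H_k:=\sum_{j=k}^nh_j,\qquad b_k:=\min\{H_k,1\},\qquad a_k:=\eta\,h_kb_k^m.
\]
If $j\ge k$, then $H_j\le H_k$. If $j<k$, then $H_j\le C_\eps2^{\eps(k-j)}H_k$. Hence $a_j\le C_\eps2^{(m+1)\eps|j-k|}a_k$. Fixing $\eps$ small, we get $\tilde a_k\le Ca_k$ with $C$ independent of $n$ and $\eta$. Moreover,
\begin{equation}\label{Ak}
A_k\ge\eta\int_0^{H_k}\min\{t,1\}^m\,dt\ge\eta\max\Big\{\frac{b_k^{m+1}}{m+1},\,H_k-1\Big\}.
\end{equation}
For $\eta$ small, \eqref{potter} and \eqref{Ak} give
\[
F\big(K2^{(1+\s)k}\tilde a_k\big)\le F\big(C\eta b_k^m\,F^{-1}(2^{(3-\s)k})\big)\le C\eta^{p_1}b_k^{m+1}2^{(3-\s)k}\le C\eta^{p_1-1}2^{(3-\s)k}A_k.
\]
Thus \eqref{disc} holds for some $\eta$ independent of $n$.

Fix $k$ with $S_k\ne\varnothing$ and $2^{(1-\s)k}\ge2K^2$. A large solution would satisfy
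\[
u\ge KA_k-K\Big(1+\eta\sum_{j<k}h_j\Big)\qquad\text{in }S_k
\]
for all large $n$. This is impossible, since $A_k\to\infty$ as $n\to\infty$ by \eqref{Ak}. So $d)$ implies $a)$, and the theorem is proved.\qed

\section{Boundary traces. Proof of Theorem \ref{thm:trace}}\label{sec:trace}

We first show that non-negative solutions cannot grow faster than $\delta^{\s-1}$ on average.

\begin{lemma}\label{lem:apriori}
Assume \eqref{KO}. There is a sequence $\eps_k\to0$ such that every non-negative solution $u$ satisfies, with $w=\Ds u$ and $L=1+\|u\|_{L^1(\Omega)}$,
\[
\int_{\Gamma_k}u\le CL2^{-\s k},\qquad\int_{S_k}\Phi(|w|)\le CL2^{(2-\s)k},\qquad\int_{\Gamma_k}|w|\,\delta^\s\le\eps_kL^q\qquad\text{for all }k\ge0.
\]
\end{lemma}

\begin{proof}
Let $\Psi^*(y):=\int_1^\infty\Psi(yt)t^{-2}dt$. This function is increasing, vanishes at $0$, and lies above $\Psi$. It is concave, as its derivative is $\int_y^\infty t^{-1}d\Psi(t)$. Because $q<1$, condition \eqref{KO} gives $\int_1^\infty\Psi^*(y)y^{-1-q}dy<\infty$.

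Set $L_n:=1+\max_{k\le n}2^{\s k}\int_{\Gamma_k}u$. For $k\le n$, estimates \eqref{key} and \eqref{Test} yield
\begin{equation}\label{s1}
\int_{S_k}\Phi(|w|)\le C2^{2k}\sum_{j\le k}2^{-(1+2\s)(k-j)}\int_{\Gamma_j}u\le CL_n2^{(2-\s)k}.
\end{equation}
We apply Jensen's inequality, using that $|S_j|\le C2^{-j}$ and that $t\mapsto t\Psi^*(a/t)$ is non-decreasing. This gives
\begin{equation}\label{s2}
\sum_{j=k}^n\int_{S_j}|w|\,\delta^\s\le C\sum_{j=k}^n2^{-(1+\s)j}\Psi^*\big(L_n2^{(3-\s)j}\big)\le CL_n^q\int_{2^{(3-\s)k}}^\infty\frac{\Psi^*(y)}{y^{1+q}}\,dy.
\end{equation}
It is now enough to prove that $L_n\le CL$ for all $n$.

Let $r=2^{-n}$ be small. Let $\tau$ solve $\Ds\tau=1$ in $\{\delta>4r\}$ and vanish elsewhere. As $\tau\ge0$, we have $\Ds\tau\le1$ in $\R^N$ in the sense of distributions. By comparison, $\tau\le G[1]\le C\delta^\s$. Comparison with the solutions in interior tangent balls of radius $\delta_0$ gives $\tau\ge c\,r^\s$ where $5r\le\delta\le9r$. Hence $\psi:=\tau*\varphi_r\in C_c^\infty(\Omega)$ is supported in $\{\delta\ge3r\}$ and satisfies
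\[
0\le\psi\le C\delta^\s,\qquad\Ds\psi\le1,\qquad\psi\ge c\,r^\s\text{ in }\{6r\le\delta\le8r\}.
\]
Each point of $\Gamma_n$ lies within distance $8r$ of a ball of radius $r$ contained in the last set. Therefore $\Ds\psi\le-c\,r^{-\s}$ in $\Gamma_n$. From $\int u\,\Ds\psi=\int w\psi$ and \eqref{s2}, we obtain
\[
2^{\s n}\int_{\Gamma_n}u\le C\|u\|_{L^1(\Omega)}+C\sum_{j=0}^n\int_{S_j}|w|\,\delta^\s\le CL+CL_n^q.
\]
The resulting bound is trivial for the finitely many remaining $n$. Since $(L_n)$ is non-decreasing, $L_n\le CL+CL_n^q$. As $q<1$, we conclude that $L_n\le CL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Lemmas \ref{lem:apriori} and \ref{lem:riesz} give the trace and the representation formula. Integrating the latter, we find $\|u\|_{L^1}\le C(1+\|u\|_{L^1})^q+C\mu(\partial\Omega)$, whence the $L^1$ estimate.

Given $\mu$, choose positive continuous $\xi_n$ with $\xi_n\mathcal H^{N-1}\rightharpoonup\mu$. Let $u_n$ be corresponding large solutions from Theorem \ref{thm:KO}, and put $w_n=\Ds u_n$. By the first part, $u_n=G[w_n]+M[\xi_n]$ and $(u_n)$ is bounded in $L^1(\Omega)$. By Corollary \ref{cor:comp} and the first estimate of Lemma \ref{lem:apriori}, a subsequence converges in $L^1(\Omega)$ and locally uniformly to a solution $u\ge0$. Moreover $w_n\to w:=\Ds u$ locally uniformly, and $\delta^\s w_n\to\delta^\s w$ in $L^1(\Omega)$ by the third estimate. As $M[\xi_n]\to M[\mu]$ pointwise, we get $u=G[w]+M[\mu]$. So $u$ has trace $\mu$.
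\end{proof}

\section{Power nonlinearities. Proofs of Theorems \ref{thm:super} and \ref{thm:sub}}\label{sec:power}

Throughout this section $\Phi$ is given by \eqref{power} with $p>p_*$, so that \eqref{KO} holds and $\gamma<1-\s$.

\subsection{Solutions with the same trace}

Let $u,u'$ be non-negative solutions with the same trace. Put $z:=u-u'$ and $W:=\Ds z$. By Theorem \ref{thm:trace}, $z=G[W]$.

\begin{lemma}\label{lem:iter}
For every $\beta\in(\s-1,\s)$ there is $\eps>0$ such that, for any $B>0$,
\[
|W|\le\eps\,\delta^{-2\s}Tz+B\delta^{\beta-2\s}\ \text{ in }\Omega\qquad\Longrightarrow\qquad|z|\le CB\delta^\beta\ \text{ in }\Omega.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori} and H\"older's inequality, $\int_{S_k}|W|=O(2^{-k+(3-\s)k/p})$. Since $p>p_*$, there is $b\in(\s-1,\s)$ with $b>(3-\s)/p-1$. Then $W\in X:=L^1(\Omega,\delta^b\,dx)$.

For $f\ge0$, let $\mathcal Kf:=\delta^{-2\s}T[G[f]]$. By \eqref{Test} and \eqref{Gest}, $\mathcal K\delta^{\beta-2\s}\le C_1\delta^{\beta-2\s}$. The kernel of $\delta^{-2\s}T$ is comparable to a symmetric one, so the same estimates give
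\[
\int_\Omega\delta^b\,\mathcal Kf\le C\int_\Omega\delta^{b-2\s}G[f]\le C_1\int_\Omega\delta^bf.
\]
Take $\eps=1/(2C_1)$. Iterating $|W|\le\eps\mathcal K|W|+B\delta^{\beta-2\s}$, we get $|W|\le(\eps\mathcal K)^n|W|+2B\delta^{\beta-2\s}$. The first term tends to zero in $X$. Hence $|W|\le2B\delta^{\beta-2\s}$, and \eqref{Gest} concludes the proof.
\end{proof}

Note that $\gamma+2\s=(2-2\s)/(p-1)$. By \eqref{key} and Young's inequality,
\[
|W|\le C(\delta^{-2}Tz)^{1/p}\le\eps\,\delta^{-2\s}Tz+C_\eps\delta^{-\gamma-2\s}\qquad\text{for every }\eps>0.
\]
Lemma \ref{lem:iter} therefore gives
\begin{equation}\label{diff}
|u-u'|\le C\delta^{-\max\{\gamma,0\}}\qquad\text{in }\Omega.
\end{equation}

\subsection{The critical and supercritical regimes}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Only injectivity is left to prove. As $\gamma\le0$, the difference $z$ is bounded, by \eqref{diff}. Let $\ell:=\zeta(\delta)\log(1/\delta)\chi_\Omega\ge0$. We have $|D^2\ell|\le C\delta^{-2}$ and $\ell(y)-\ell(x)\le C+C(\delta(x)/\delta(y))^{1/2}$ for $x,y\in\Omega$. By \eqref{Test}, it follows that $\Ds\ell\ge-C\delta^{-2\s}$. Given $\eps>0$, the function $v:=\eps\omega+\eta\ell$ thus satisfies, for all small $\eta>0$,
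\[
\Ds v\ge\tfrac\eps2\,\delta^{-2\s},\qquad\lapl v\le C\eta\,\delta^{-2}<2^{1-p}\big(\tfrac\eps2\,\delta^{-2\s}\big)^p\qquad\text{in }\Omega.
\]
The last step uses $\s p\ge1$.

If $z-v$ were positive somewhere, it would have a global maximum in $\Omega$, since $v\to+\infty$ at $\partial\Omega$. At that point $W\ge\Ds v>0$ and $2^{1-p}W^p\le\lapl z\le\lapl v$, a contradiction. So $z\le v$. Letting $\eta\downarrow0$ and then $\eps\downarrow0$, we get $z\le0$. By symmetry, $z=0$.
\end{proof}

\subsection{The subcritical regime}

From now on $0<\gamma<1-\s$.

\begin{proof}[Proof of Theorem \ref{thm:sub}.$i$]
Apply Proposition \ref{prop:lower} with $F(t)=t^p$ and $a_k=\eta2^{-(1-\s-\gamma)k}$. Then $\tilde a_k\le Ca_k$ and $A_0\le C\eta$. Since $p(\gamma+2\s)=\gamma+2$, condition \eqref{disc} holds for $\eta$ small, independently of $n$. Hence all large solutions satisfy
\begin{equation}\label{low}
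u\ge c\,\delta^{-\gamma}-C\qquad\text{in }\Omega,
\end{equation}
with the same constants. The solution with trace $\mu$ built in Section \ref{sec:trace} is a pointwise limit of large solutions. It satisfies \eqref{low}, so it is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}.$ii$]
Let $u$ be a large solution with zero trace. By \eqref{low}, and by \eqref{diff} with $u'=0$, the lower and upper limits $\underline A$ and $\overline A$ of $\delta^\gamma u$ at $\partial\Omega$ lie in $(0,\infty)$.

Take $x_n\to\theta\in\partial\Omega$ along which $\underline A$ is attained. The functions $r_n^\gamma u(x_n+r_n\cdot)$ solve the same equation as $u$. By Corollary \ref{cor:comp} and Subsection \ref{ssec:blow}, a subsequence converges to some $u_\infty$ with $\LL u_\infty=0$ in $\HH$. Moreover $u_\infty\ge\underline A\,d^{-\gamma}$, with equality at the origin. Thus, by \eqref{half},
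\[
\underline A\,\gamma(\gamma+1)2^{-\gamma-2}\le\lapl u_\infty(0)=\Phi\big(\Ds u_\infty(0)\big)\le(\underline A\Lambda)^p2^{-\gamma-2}.
\]
This means $\underline A\ge A_*$. Touching from above gives $\overline A\le A_*$ in the same way, so $\delta^\gamma u\to A_*$.

Consequently all rescalings converge to $A_*d^{-\gamma}$, and Corollary \ref{cor:comp}.$i$ gives $\delta^{\gamma+2\s}\Ds u\to A_*\Lambda>0$. Uniqueness now follows from Lemma \ref{lem:scal}.

The solution of \cite[Theorem 1.5]{ac} is $O(\delta^{-\gamma})$, so it has zero trace and equals $U$. It is obtained there as a pointwise limit of bounded solutions of \eqref{prob}. By Proposition \ref{prop:CP}, it lies below every large solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}.$iii$]
The first claim is \eqref{diff}. Suppose that $\mu\ge c_0\mathcal H^{N-1}$ with $c_0>0$. In Section \ref{sec:trace} we can then choose $\xi_n\ge c_0$. By comparison, the resulting solution $u$ lies above the one with $\xi\equiv c_0/2$. Hence $Tu\ge c\,\delta^{\s-1}$ near $\partial\Omega$, and
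\begin{equation}\label{big}
\delta^\gamma Tu\to+\infty\qquad\text{at }\partial\Omega.
\end{equation}
Let $u'$ be another non-negative solution with trace $\mu$, and suppose that $z=u-u'\not\equiv0$. We claim that
\begin{equation}\label{small}
\delta^{2\s}|W|/Tz\to0\qquad\text{at }\partial\Omega.
\end{equation}
Given this, Lemma \ref{lem:iter} with $\beta=\s/2$ shows that $z\to0$ at $\partial\Omega$. Then $z\equiv0$ by Proposition \ref{prop:CP}, a contradiction. It suffices to prove \eqref{small} along a subsequence of any $x_n\to\theta\in\partial\Omega$.

\smallskip
\textit{Step 1: the rescalings of $u$.} Let $t_n:=Tu(x_n)$ and $u_n:=t_n^{-1}u(x_n+r_n\cdot)$. Then $c\le\|u_n\|_*\le C$ and
\[
\lapl u_n=(r_n^\gamma t_n)^{p-1}\Phi(\Ds u_n).
\]
By Corollary \ref{cor:comp} the left-hand side is locally bounded in $\HH$, so $\Ds u_n\to0$ by \eqref{big}. Along a subsequence, we thus have $u_n\to u_\infty$ in $C^{1,\alpha}_{\rm loc}(\HH)$ and $\lapl u_n\to\lapl u_\infty$ locally uniformly. Extend $u_\infty$ by zero. We may assume that the measures $u_n(1+|y|)^{-N-2\s}dy$ converge weakly on $\R^N\cup\{\infty\}$. Their limit is $u_\infty(1+|y|)^{-N-2\s}dy+\lambda$, with $\lambda\ge0$ carried by $\partial\HH\cup\{\infty\}$. Passing to the limit in $\Ds u_n$, we find
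\[
\Ds u_\infty(x)=f(x):=c_{N,\s}\int\Big(\frac{1+|y|}{|x-y|}\Big)^{N+2\s}d\lambda(y)\qquad\text{for }x\in\HH,
\]
where the integrand equals $1$ at $y=\infty$.

Since $u_\infty\ge0$, the Green potential of $f$ in $\HH$ is at most $u_\infty$, as in the proof of Lemma \ref{lem:riesz}. Therefore $\int_\HH f\,d^\s(1+|x|)^{-N}dx<\infty$. However,
\[
\int_\HH\Big(\frac{1+|y|}{|x-y|}\Big)^{N+2\s}\frac{d(x)^\s}{(1+|x|)^N}\,dx=\infty\qquad\text{for every }y\in\partial\HH\cup\{\infty\}.
\]
So $\lambda=0$, and $u_\infty$ is $\s$-harmonic and non-trivial. By Proposition \ref{prop:lin}, $u_\infty=d^{\s-1}h$ with $h>0$ harmonic, and
\[
\lapl u_\infty=(1-\s)\,d^{\s-3}\big((2-\s)h-2d\,\partial_\nu h\big).
\]
If this vanished identically, then $h=d^{1-\s/2}g$ with $g$ independent of the normal variable. From $\lapl h=0$ we would get $d^2\lapl g=\frac\s2(1-\frac\s2)g$, and so $g=0$. Hence the real analytic function $\lapl u_\infty$ is non-zero almost everywhere in $\HH$.

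\smallskip
\textit{Step 2: the rescalings of $z$.} Let $z_n:=z(x_n+r_n\cdot)/Tz(x_n)$ and $W_n:=\Ds z_n$. Then $\|z_n\|_*\le C$, and $\sup_{B_1}|W_n|\le C$ by \eqref{key}. Difference quotients of $\Phi$ at a point $t$ are at least $c|t|^{p-1}$. Thus $\lapl z_n=Q_nW_n$ in $B_1$, with
\[
Q_n\ge c\,r_n^{2-2\s}\big|\Ds u\big|^{p-1}(x_n+r_n\cdot)=c\,\big(r_n^\gamma t_n|\lapl u_n|\big)^{1-1/p}.
\]
By Step 1 and \eqref{big}, $Q_n\to\infty$ almost everywhere in $B_1$. The pointwise inequality $(-\lapl)^s(v^2)\le2v(-\lapl)^sv$ and \eqref{ident} give
\[
2Q_nW_n^2\le2W_nRz_n-(-\lapl)^s\big((\chi W_n)^2\big)\qquad\text{in }B_{1/2}.
\]
Testing with a cut-off function, we obtain $\int_{B_{3/8}}Q_nW_n^2\le C$. As $W_n$ is bounded, it follows that $W_n\to0$ in $L^1(B_{3/8})$. By \eqref{e2}, $\limsup|W_n(0)|\le Cr^{2s}$ for every $r\le1/8$. Hence $W_n(0)\to0$, which is \eqref{small}.
\end{proof}

\section{Comments and open questions}\label{sec:comments}

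Three points remain unsettled.

\begin{enumerate}[label=$\roman*)$,leftmargin=3em]
\item For $p_*<p<1/\s$, we expect the trace to determine the large solution for every $\mu$. We have proved this only when $\mu=0$ or $\mu\ge c\,\mathcal H^{N-1}$. For other measures, $M[\mu]$ may be comparable to $\delta^{-\gamma}$ at arbitrarily small scales while $\Ds u$ changes sign. Then neither Lemma \ref{lem:scal} nor \eqref{big} is available.

\item Regular variation enters Theorem \ref{thm:KO} only in the implication from $d)$ to $a)$. We have no criterion for the existence of large solutions when $\Phi$ violates \eqref{KO} but oscillates between powers on either side of $p_*$.

\item Proposition \ref{prop:int} rests on the sign condition \eqref{sign}. It does not cover the non-monotone operators proposed in \cite[Section 8]{ac}, such as $-\lapl u+|\Ds u|^p$.
\end{enumerate}

\end{document}
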